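\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tabularx}
\usepackage{fullpage}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Price}{\textsc{Price}}
\newcommand{\Thr}{\textsc{Threshold}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Tight Advice Bounds for Online Matching\\ with Weights and General Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How much must an online algorithm be told about the future in order to find a nearly optimal matching? For unweighted bipartite graphs in which one side arrives online, D\"urr, Konrad and Renault showed that ratio $1-\eps$ needs $\Omega(n\log\frac1\eps)$ bits of advice and that $\Order(n/\eps^5)$ bits are enough.

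We answer the question for all $n$-vertex graphs, bipartite or not, with arbitrary edge weights and for every $\eps$. Up to an additive $\Order(n)$, the advice complexity is $\frac n2\log\min\{1/\eps,n\}$ when the vertices arrive online, and $\frac n2\log\min\{1/\eps^2,n\}$ when the edges arrive online. The algorithms and their oracles run in polynomial time, and the lower bounds hold for unweighted bipartite graphs.

Last, for edge-weighted bipartite graphs with $m$ offline and $m$ online vertices, we determine the linear term as well. For every fixed ratio $\rho\in(0,1)$, the advice complexity is $(R(\rho)+o(1))m$ for an explicit function $R$. For example, half of the optimal weight costs $0.262\ldots$ bits per offline vertex.
\end{abstract}

\section{Introduction}

\paragraph*{Online Matching}
Let $G$ be a simple graph on the vertex set $[n]=\{1,\dots,n\}$ with edge weights $w_e\ge0$. An online algorithm builds a matching while $G$ is revealed in an adversarial order, and its decisions are final. We consider three models.
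\begin{itemize}
\item \emph{Edge arrivals.} The edges appear one by one with their weights. Each is accepted or rejected at once.
\item \emph{Vertex arrivals.} The vertices appear one by one, each with its weighted edges to earlier vertices. At most one of these edges may then be accepted.
\item \emph{One-sided arrivals.} This is the special case of vertex arrivals in which $G$ is bipartite with sides $A$ and $B$, and the offline side $B$ comes first. In this model we let $|A|=|B|=m$.
\end{itemize}
An algorithm is \emph{$\rho$-competitive} if its matching always weighs at least $\rho\cdot\OPT$, where $\OPT$ is the maximum weight of a matching. For unweighted graphs, the best randomized ratio is $1-1/\ee$ under one-sided arrivals \cite{kvv} and $1/2$ under edge arrivals \cite{gkmsw}. With weights, no constant ratio is possible even on stars.

\paragraph*{Online Algorithms with Advice}
We use the tape model of B\"ockenhauer et al.~\cite{tape}. An oracle sees the input and writes a bit string, which a deterministic online algorithm may read. The algorithm knows the number of vertices and the desired ratio, but nothing about the range of the weights. The \emph{advice complexity} of a ratio is the least worst-case number of bits read by an algorithm that achieves it. We write $\adv_{\mathrm E}(n,\eps)$ and $\adv_{\mathrm V}(n,\eps)$ for the advice complexity of ratio $1-\eps$ under edge and vertex arrivals. We write $\adv_1(m,\rho)$ for that of ratio $\rho$ under one-sided arrivals. All three quantities refer to weighted graphs, and $\log$ is the binary logarithm.

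\paragraph*{Our Objective and Previous Results}
Most earlier work concerns unweighted one-sided arrivals. There, optimality costs $\Theta(m\log m)$ bits \cite{miyazaki}, and every fixed ratio above $1-1/\ee$ costs $\Omega(m)$ bits \cite{mikkelsen}. D\"urr, Konrad and Renault \cite{dkr} proved that ratio $1-\eps$ requires $\Omega(m\log\frac1\eps)$ bits. They achieved it with $\Order(m/\eps^5)$ bits by simulating a multi-pass streaming algorithm, at a linear cost per pass.

The closest recent work is by Chowdhury \cite{chowdhury}. He obtains $m\log\frac1\eps\pm\Order(m)$ on instances whose neighbourhoods shrink over time, and the sharper value $m\log\frac1{\ee\eps}+o(m)$ on triangular graphs as $\eps\to0$ and $\eps m\to\infty$. For fractional matchings in arbitrary instances he gives the upper bound $2m\log\frac1\eps+m\log\log\frac m\eps+\Order(m)$, and he lists the gap left in \cite{dkr} as open.

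For weighted edge arrivals, Boyar et al.~\cite{bfkm} achieve a logarithmic approximation factor with logarithmic advice, and show that a constant factor needs linear advice. They measure advice in terms of the number of edges.

Our objective is to close the gap of \cite{dkr}, including the leading constant, while dropping all three of its hypotheses: bipartiteness, unit weights and one-sided arrivals.

\paragraph*{Our Results on $(1-\eps)$-competitive Algorithms}
The first theorem covers all values of $n$ and $\eps$, with $1/0=\infty$.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $0\le\eps\le1$,
\[
\adv_{\mathrm V}(n,\eps)=\frac n2\log\min\Big\{\frac1\eps,\,n\Big\}\pm\Order(n),
\qquad
\adv_{\mathrm E}(n,\eps)=\frac n2\log\min\Big\{\frac1{\eps^2},\,n\Big\}\pm\Order(n),
\]
with absolute implied constants. For rational data, the algorithms and their oracles run in polynomial time. Both lower bounds hold for unweighted bipartite graphs with known sides, and the first holds under one-sided arrivals.
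\end{theorem}

Weights and odd cycles therefore cost only $\Order(1)$ bits per vertex. The arrival model matters more. Edge arrivals double the leading term, and already at $\eps=1/\sqrt n$ the oracle can do little better than to write down an optimal matching.

\paragraph*{Our Results on the Exact Trade-off}
Theorem~\ref{thm:main} leaves a linear term undetermined. We find this term for weighted one-sided arrivals, for every ratio. Given $\rho\in(0,1)$, define $\alpha=\alpha(\rho)>0$ by
\begin{equation}\label{eq:alpha}
\int_\alpha^\infty\frac{\rho\,\ee^{\rho(z-\alpha)}}{\ee^z-1}\,dz
=\sum_{j\ge1}\frac{\rho\,\ee^{-j\alpha}}{j-\rho}=1,
\qquad\text{and let}\qquad R(\rho)=\frac{\rho\,\alpha}{\ln2}.
\end{equation}
The series decreases continuously from $\infty$ to $0$ as $\alpha$ grows, so $\alpha$ exists and is unique.

\begin{theorem}\label{thm:exact}
For every fixed $\rho\in(0,1)$,
\[
R(\rho)\,m-\Order(\sqrt m\log m)\ \le\ \adv_1(m,\rho)\ \le\ R(\rho)\,m+\Order(\log m).
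\]
\end{theorem}

We have $R(1/2)=0.262\ldots$ and $R(1-\eps)=\log\frac1\eps+o(1)$ as $\eps\to0$. The algorithm of Theorem~\ref{thm:exact} is not claimed to be efficient. The linear terms for general vertex arrivals and for edge arrivals remain open. Table~\ref{tab:results} compares the bounds.

\begin{table}[ht]
\small
\begin{tabularx}{\textwidth}{|lllX|}
\hline
Arrivals and graphs & Ratio & \# of advice bits & Source\\
\hline
One-sided, unweighted & $1-\eps$ & $\Omega(m\log\frac1\eps)$, $\Order(m/\eps^5)$ & \cite{dkr}\\
Same, shrinking neighbourhoods & $1-\eps$ & $m\log\frac1\eps\pm\Order(m)$ & \cite{chowdhury}\\
\hline
Vertices, weighted general graphs & $1-\eps$ & $\frac n2\log\min\{1/\eps,n\}\pm\Order(n)$ & Theorem~\ref{thm:main}\\
Edges, weighted general graphs & $1-\eps$ & $\frac n2\log\min\{1/\eps^2,n\}\pm\Order(n)$ & Theorem~\ref{thm:main}\\
One-sided, weighted & $\rho\in(0,1)$ & $(R(\rho)+o(1))\,m$ & Theorem~\ref{thm:exact}\\
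Edges, unweighted bipartite & $\frac K{K+1}$ & at most $\lceil n\log K\rceil$ & Corollary~\ref{cor:cat}\\
\hline
\end{tabularx}
\caption{Earlier and new bounds on the advice complexity.\label{tab:results}}
\end{table}

\paragraph*{Techniques and Related Ideas}
Our advice consists of prices. Equilibrium prices alone do not coordinate a matching market, because of ties \cite{hmrrv}. We therefore take the prices from a stable matching in which ties are broken by arrival time. An online algorithm can reproduce this matching exactly from the prices.

Stable matchings are due to Gale and Shapley \cite{gs}, and their use with discrete salaries goes back to Crawford and Knoer \cite{ck}. Kavitha \cite{kavitha} showed that $K$ levels of proposals give a $\frac K{K+1}$-approximate matching, and Lemma~\ref{lem:stable}(a) is a weighted form of that fact.

Theorem~\ref{thm:exact} uses independent random prices, as in online search \cite{efkt}. Its main step is to bound the probability that such prices succeed, by comparison with a market in which each offline vertex may charge only a random set of prices. The passage from random bits to advice is that of \cite{kserver}. Our lower bounds use exponential moments, as do those of \cite{chowdhury}.

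\paragraph*{Outline}
Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:eps} and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. Section~\ref{sec:cat} gives a consequence for the \textsc{Category} algorithms of \cite{dkr}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M^*$ is a maximum weight matching and $w_{\max}$ is the largest edge weight. We assume $\OPT>0$. A vertex is \emph{free} if the algorithm has not yet matched it.

\paragraph*{Rounding the Weights}
The algorithm can learn a unit of weight from the input itself. This device appears in \cite{bfkm}.

\begin{lemma}\label{lem:scale}
Let $0<\sigma\le w_{\max}\le r\sigma$. For some $\Delta\in[\sigma,2\sigma)$, an online algorithm with $\Order(\log(nr))$ bits of advice can compute $k_e=\lfloor w_e/\Delta\rfloor$ for every edge $e$ when it appears.
\end{lemma}

\begin{proof}
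The oracle names the first edge $f$ with $w_f\ge\sigma$ and the integer $j=\lfloor\log(w_f/\sigma)\rfloor\le\log r$. Let $\Delta=2^{-j}w_f$. Edges before $f$ have $k_e=0$, and $\Delta$ is known from $f$ on.
\end{proof}

\paragraph*{Two Price Algorithms}
Let $H$ be a bipartite graph with sides $A,B$ and integer weights $k_e\ge0$. We write $\opt(H)$ for the maximum $k$-weight of a matching in $H$.

Under edge arrivals, $\Thr(p)$ has a price $p_v$ for every vertex. It accepts an edge $ab$ if both ends are free and $p_a+p_b\le k_{ab}$.

Under vertex arrivals, we will only use graphs $H$ in which every edge is revealed by its end in $A$. The algorithm $\Price(p)$ has prices on $B$ only. When $a\in A$ arrives, its \emph{candidates} are its free neighbours $b$ with $p_b\le k_{ab}$. If there are any, it takes one that maximizes $k_{ab}-p_b$, and among those the one with the smallest name.

\paragraph*{Contracts and Stability}
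Order the edges of $H$ by arrival. Under vertex arrivals, edges revealed together are ordered by the name of their end in $B$.

A \emph{contract} is a triple $(ab,i,j)$, where $ab$ is an edge and $i,j\ge0$ are integers with $i+j=k_{ab}$. It gives the \emph{share} $i$ to $a\in A$ and the share $j$ to $b\in B$. Every vertex prefers a larger share to a smaller one, an earlier edge to a later one if the shares are equal, and any contract to none. These preferences are strict.

An \emph{outcome} $\omega$ is a set of vertex-disjoint contracts. Let $s_v$ be the share of $v$ in $\omega$, with $s_v=0$ if $v$ is not covered. The weight of the underlying matching is $k(\omega)=\sum_vs_v$. A contract \emph{blocks} $\omega$ if both of its ends prefer it to their situation in $\omega$.

A \emph{market} $\C$ is a set of contracts, and $\C-X$ is the market without the contracts at the vertices in $X$. An outcome is \emph{stable in $\C$} if it is contained in $\C$ and no contract of $\C$ blocks it. We need the following insertion procedure, known from the work of Roth and Vande Vate \cite{rv}.

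\begin{lemma}\label{lem:insert}
Let $x$ be a vertex and let $\omega$ be stable in $\C-x$. Then $\omega$ can be turned into a stable outcome of $\C$ in at most $|\C|$ steps. Each step adds one contract and deletes at most one. Each intermediate outcome is stable in $\C-x'$ for some vertex $x'$.
\end{lemma}

\begin{proof}
All contracts of $\C$ that block $\omega$ are at $x$. If there is one, add the one that $x$ likes best. If its other end held a contract with some vertex $x'$, delete that contract.

No vertex except $x'$ is now worse off. So a blocking contract that avoids $x'$ was blocking before, and hence is at $x$. This is impossible by the choice that $x$ made. The new outcome is thus stable in $\C-x'$, or in $\C$ if nothing was deleted.

Repeat with $x'$, which lies on the same side as $x$. The vertices of the opposite side only ever improve, so no contract is added twice.
\end{proof}

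Inserting the vertices one at a time shows that every market has a stable outcome, and finds one in time polynomial in the size of the market.

\section{Deterministic $(1-\eps)$-competitive Advice Algorithms}\label{sec:eps}

\subsection{Algorithms With $\Order(n\log\frac1\eps)$ Bits of Advice}

A stable outcome is nearly optimal, and its shares are all that an online algorithm needs in order to find it.

\begin{lemma}\label{lem:stable}
Let $\omega$ be stable in the market of all contracts of $H$. Let $M$ be its matching and $s$ its vector of shares.
\begin{enumerate}
\item[(a)] Every matching $M'$ of $H$ satisfies $k(M)+2|M|\ge k(M')+|M'|$.
\item[(b)] Under edge arrivals, $\Thr(s)$ outputs $M$.
\item[(c)] Under vertex arrivals, $\Price((s_b)_{b\in B})$ outputs $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s'_v=s_v+1$ if $v$ is covered, and $s'_v=0$ otherwise. Vertex $v$ prefers every contract that gives it at least $s'_v$. By stability, $s'_a+s'_b\ge k_{ab}+1$ for every edge $ab$. Sum this over $M'$ and use $\sum_vs'_v=k(M)+2|M|$.

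(b) Suppose that the algorithm has agreed with $M$ before $ab$ arrives. If $ab\in M$, then both ends are free and $s_a+s_b=k_{ab}$, so it is accepted. Suppose that $ab\notin M$ is accepted. Then some contract on $ab$ gives each end at least its share in $\omega$. Each end is free, so in $\omega$ it is uncovered or covered by a later edge. This contract blocks $\omega$, a contradiction.

(c) Suppose that the algorithm has agreed with $M$ before $a$ arrives. Let $b$ be a candidate with $ab\notin M$. In $\omega$, vertex $b$ is uncovered or covered by a later edge, so it prefers the contract $(ab,k_{ab}-s_b,s_b)$. By stability, $a$ holds a contract that it likes better. Hence an uncovered $a$ has no candidates. For a covered $a$, its partner is a candidate and beats all others.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
The oracle can describe $M^*$ with $n+\frac n2\lceil\log n\rceil$ bits, by marking one end of each edge and naming the other. It therefore suffices to treat $\eps\ge1/n$, and to use $n\log\frac1\eps+\Order(n)$ bits under edge arrivals and $\frac n2\log\frac1\eps+\Order(n)$ bits under vertex arrivals.

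The oracle first writes a partition of the vertices into $A$ and $B$, using $n$ bits. The set $B$ consists of one end of each edge of $M^*$, so $|B|\le n/2$. Under edge arrivals, $H$ consists of all edges between $A$ and $B$. Under vertex arrivals, $B$ consists of the earlier ends, and $H$ consists of the edges $ab$ for which $b\in B$ arrives before $a\in A$. In both cases $M^*\subseteq H$, and the algorithm ignores the edges outside $H$.

Apply Lemma~\ref{lem:scale} with $\sigma=\eps\,\OPT/(2n)$. This is allowed with $r=2n/\eps$, since $2\,\OPT/n\le w_{\max}\le\OPT$, and it costs $\Order(\log n)$ bits. The oracle computes a stable outcome of the market of all contracts of $H$ for the weights $k_e$. By Lemma~\ref{lem:stable}(a), its matching $M$ satisfies
\[
w(M)\ge\Delta\,k(M)\ge\Delta\big(k(M^*)+|M^*|\big)-2\Delta|M|\ge\OPT-n\Delta\ge(1-\eps)\OPT.
\]

The shares add up to $k(M)\le\OPT/\Delta\le2n/\eps$. Let $t=\lceil\log\frac1\eps\rceil$. Encode a share $s_v$ by its $t$ lowest bits, followed by $\lfloor s_v/2^t\rfloor$ in unary. The shares of any $N$ vertices then take at most $N(t+1)+2n$ bits.

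Under edge arrivals the oracle writes all shares, and the algorithm runs $\Thr$. Under vertex arrivals it writes only the shares of $B$, and the algorithm runs $\Price$. By Lemma~\ref{lem:stable} the output is $M$. The total advice is at most
\[
n\log\tfrac1\eps+5n+\Order(\log n)\qquad\text{and}\qquad\tfrac n2\log\tfrac1\eps+4n+\Order(\log n)
\]
bits, respectively. Since $k_e\le2n^2$, the market has polynomial size, and all computations take polynomial time.
\end{proof}

\subsection{Advice Lower Bounds}

All our lower bounds are reductions from the following game.

\begin{definition}[Selling game]
There are $N$ items. Item $v$ has known offers $g_v(1),\dots,g_v(T)\ge0$ and a hidden deadline $d_v\in[T]$. Initially every item is live and at stage $1$. The items are tested in a fixed order, $T$ times each. A test of a live item at stage $t$ reveals whether $d_v=t$, in which case the item expires, or $d_v>t$, in which case it moves to stage $t+1$. At any time, the player may sell a live, unsold item and earn the offer of its current stage.
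\end{definition}

\begin{lemma}\label{lem:game}
Let $q_v:[T]\to[0,\infty)$ and $c$ satisfy
\begin{equation}\label{eq:game}
\sum_{u<t}q_v(u)+\ee^{g_v(t)}\sum_{u\ge t}q_v(u)\le c\qquad\text{for all $v$ and $t$.}
\end{equation}
If a player with $L$ bits of advice earns at least $\Gamma(d)$ on every deadline vector $d$ in a set $D$, then
\[
\sum_{d\in D}\ee^{\Gamma(d)}\prod_vq_v(d_v)\le2^Lc^N.
\]
\end{lemma}

\begin{proof}
It suffices to show that a deterministic player without advice, who earns $\gamma(d)$ on $d$, satisfies $\sum_d\ee^{\gamma(d)}\prod_vq_v(d_v)\le c^N$. The lemma follows by summing over the $2^L$ advice strings.

A \emph{plan} for $v$ is a stage $t$ or ``never''. Plan $t$ pays $g_v(t)$ if the deadline is at least $t$, and in all other cases a plan pays $0$. At a position of the game, the \emph{available} plans are as follows. A sold item has only the stage of its sale. An item that expired unsold has only ``never''. Any other item has ``never'' and all stages from the current one on. Let $D_v$ be the set of deadlines of $v$ that are still possible, and put
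\[
\Phi_v=\max_{\text{available plans}}\ \sum_{u\in D_v}q_v(u)\,\ee^{\text{pay of the plan at deadline }u}.
\]
Initially $\Phi_v\le c$, by \eqref{eq:game} and $g_v\ge0$. A sale only removes plans, so it does not increase $\Phi_v$.

Consider a test of a live item $v$ at stage $t$. The values of $\Phi_v$ after the two possible answers add up to at most its value before the test. This is clear if $v$ is sold. Otherwise expiry leaves the value $q_v(t)$, and the best plan after survival pays nothing at deadline $t$, so before the test that plan is worth exactly the sum.

The other factors of $\prod_v\Phi_v$ do not change. So the sum of this product over all final positions is at most $c^N$. At the final position for $d$, the product equals $\ee^{\gamma(d)}\prod_vq_v(d_v)$.
\end{proof}

In each reduction, the items are vertices. The player builds the input from the test results, feeds it to the matching algorithm, and sells an item when the algorithm matches it.

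\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
We describe two games with $T=K$ stages, and let $\beta=1/(1+\eps K)$. Unused vertices are isolated.

\emph{Vertex arrivals.} Let $N=K=\lfloor n/2\rfloor$. The items are $K$ offline vertices, with offers $g_v(t)=\beta t$. The $t$-th online vertex, for $t\in[K]$, is adjacent to all $v$ with $d_v\ge t$. After it is served, all items are tested.

Let $D$ be the set of permutations of $[K]$. For $d\in D$ the graph is triangular and has a matching of size $K$. The algorithm thus misses at most $\eps K$ of the offers $\beta,2\beta,\dots,K\beta$, and the player earns at least
\begin{equation}\label{eq:gamma}
\Gamma(d)=\sum_vg_v(d_v)-\eps\beta KN.
\end{equation}

\emph{Edge arrivals.} Let $K=\lfloor\sqrt{n/2}\rfloor$ and $N=2K^2$. Now the vertices of both sides are items. They form groups $A_1,\dots,A_K$ and $B_1,\dots,B_K$ of $K$ vertices each. There is one phase for each pair $(i,j)\in[K]^2$, in lexicographic order. Phase $(i,j)$ presents, in a fixed order, all edges between
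\[
\{a\in A_i:d_a\ge j\}\qquad\text{and}\qquad\{b\in B_j:d_b\ge i\}.
\]
Afterwards the items of $A_i\cup B_j$ are tested. No edge is presented twice. During this phase, the live items of $A_i$ are at stage $j$ and those of $B_j$ are at stage $i$. Define
\[
g_a(j)=\beta(K+j-i)\quad(a\in A_i),\qquad g_b(i)=\beta(K+i-j)\quad(b\in B_j).
\]
Every accepted edge then earns exactly $2\beta K$.

Let $D$ consist of the vectors $d$ that restrict to a bijection onto $[K]$ on every group. For $d\in D$, join the vertex of $A_i$ with deadline $j$ to the vertex of $B_j$ with deadline $i$, for all $i,j$. This is a matching of size $K^2$, and it shows that $\sum_vg_v(d_v)=2\beta K^3=\beta KN$. The algorithm accepts at least $(1-\eps)K^2$ edges, so the player again earns at least \eqref{eq:gamma}.

\emph{Counting.} In both games $|D|\ge(K/\ee)^N$, because $K!\ge(K/\ee)^K$. The offers of every item are nonnegative and grow by $\beta$ per stage. With $q_v(t)=\ee^{-g_v(t)}$, each of the two terms in \eqref{eq:game} is therefore at most $1/(1-\ee^{-\beta})\le1+1/\beta$. So we may take $c=2(2+\eps K)$. Since $\eps\beta K\le1$, Lemma~\ref{lem:game} gives
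\[
2^L\ \ge\ \left(\frac K{2\ee^2(2+\eps K)}\right)^N\ \ge\ \left(\frac{\min\{K,1/\eps\}}{6\ee^2}\right)^N.
\]
In the first game, $N=n/2-\Order(1)$ and $K=\Theta(n)$. In the second, $N=n-\Order(\sqrt n)$ and $K=\Theta(\sqrt n)$. Taking logarithms gives both bounds.
\end{proof}

\section{The Exact Trade-off for Weighted One-sided Arrivals}\label{sec:exact}

In this section $\rho$ is fixed, $\alpha$ is given by \eqref{eq:alpha}, and $m$ is sufficiently large. Implied constants may depend on $\rho$.

\subsection{Algorithm With $R(\rho)m+\Order(\log m)$ Bits of Advice}

Let $W=2m^3$. Until the last proof of this subsection, $G$ has integer weights $k_e\in\{0,\dots,W\}$.

\paragraph*{Analysis: General Idea}
We show that random prices reach ratio about $\rho$ with probability about $\ee^{-\rho\alpha m}$. To this end we define random markets, and bound the probability that a given outcome is stable by a multiple of the probability that $\Price$ produces it. Some outcome is always stable, so a union bound turns this into a lower bound for $\Price$. The multiple is small enough only for outcomes of weight at most $\rho\cdot\opt(G)$. We obtain an outcome of the right weight by changing the market gradually.

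\paragraph*{Random Prices}
By \eqref{eq:alpha}, the function $\rho\,\ee^{\rho(z-\alpha)}/(\ee^z-1)$ is a probability density on $[\alpha,\infty)$. Let $\xi$ have this density. Put $P_\lambda=\lceil\xi/\lambda\rceil$ for $\lambda>0$, and $P_0=\infty$. For integers $y\ge0$ let
\[
F_\lambda(y)=\Pr[P_\lambda>y]+\sum_{j=1}^y\Pr[P_\lambda=j]\,\ee^{\lambda j}.
\]
This function is nondecreasing in $y$. For $\lambda>0$ we have $\lambda P_\lambda\ge\xi$, and $P_\lambda\le y$ holds exactly when $\xi\le\lambda y$. Hence
\begin{equation}\label{eq:F}
F_\lambda(y)\ \ge\ 1+\Exp\big[(\ee^\xi-1)\mathbf 1_{\xi\le\lambda y}\big]\ =\ \max\{1,\ee^{\rho(\lambda y-\alpha)}\}.
\end{equation}
This also holds for $\lambda=0$.

\begin{lemma}\label{lem:set}
For every $\lambda\ge0$ there is a random set $\Pi_\lambda\subseteq[W]$ with the following property. For every $y\in\{0,\dots,W\}$, the largest element of $\{0\}\cup(\Pi_\lambda\cap[y])$ has the distribution $\mu_y$ given by
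\[
\mu_y(0)=\frac{\Pr[P_\lambda>y]}{F_\lambda(y)},\qquad
\mu_y(j)=\frac{\Pr[P_\lambda=j]\,\ee^{\lambda j}}{F_\lambda(y)}\quad(1\le j\le y).
\]
\end{lemma}

\begin{proof}
We have $\mu_y(j)\le\mu_{y-1}(j)$ for $0\le j<y$. Define a Markov chain by $Z_0=0$ and the following rule. Given $Z_{y-1}=j$, let $Z_y=j$ with probability $\mu_y(j)/\mu_{y-1}(j)$, and let $Z_y=y$ otherwise. By induction, $Z_y$ has distribution $\mu_y$. Take $\Pi_\lambda=\{y\in[W]:Z_y=y\}$.
\end{proof}

\paragraph*{Random Markets}
Let $S=mW$ and $\delta=1/S$. Define vectors $\lambda^0,\dots,\lambda^S\in\mathbb R^B$ by starting from $\lambda^0=0$ and repeatedly adding $\delta$ to a smallest coordinate. The coordinates of each vector differ by at most $\delta$, and all coordinates of $\lambda^S$ equal $1/m$.

For every $b\in B$ and every value $\lambda$ that occurs, draw an independent copy $\Pi_{b,\lambda}$ of $\Pi_\lambda$. The market $\C_t$ consists of all contracts $(ab,i,j)$ with $j\in\Pi_{b,\lambda^t_b}$. Thus $\C_0$ is empty, and consecutive markets differ only at one vertex of $B$.

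Let $p^t$ be a vector of independent prices, with $p^t_b$ distributed as $P_{\lambda^t_b}$. We view the output of $\Price(p)$ as an outcome, in which an accepted edge $ab$ is the contract $(ab,k_{ab}-p_b,p_b)$. For a vertex set $X$, the graph $G-X$ is $G$ without the edges at $X$.

\begin{lemma}\label{lem:transfer}
Let $0\le t\le S$, let $\ell=\min_b\lambda^t_b$, and let $H=G-X$. Every outcome $\omega$ of $H$ satisfies
\[
\Pr[\omega\text{ is stable in }\C_t-X]\ \le\
\ee^{\rho\alpha m+2+\ell\,(k(\omega)-\rho\,\opt(H))}\cdot\Pr[\Price(p^t)\text{ outputs $\omega$ on }H].
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda^t$, $p=p^t$ and $\Pi_b=\Pi_{b,\lambda_b}$. We may assume that the left side is positive. In particular, $s_b\ge1$ for every covered $b\in B$.

For $b\in B$, consider all contracts $(ab,i,j)$ of $H$, whether in the market or not, such that $a$ holds the contract or prefers it to its situation in $\omega$. Let $y_b$ be the largest $j$ among them, and let $y_b=0$ if there are none. This number is not random, and $s_b\le y_b\le W$.

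\emph{Stability.} Suppose that $s_b<j\le y_b$. The contract that defines $y_b$ is then not in $\omega$, so its end $a$ prefers it. If we lower the share of $b$ in it to $j$, then both ends prefer it, and it blocks $\omega$. So $\omega$ can be stable only if, for every $b$, the largest element of $\{0\}\cup(\Pi_b\cap[y_b])$ is $s_b$.

Let $\mathcal E$ be the event that $p_b=s_b$ for all covered $b$ and $p_b>y_b$ for all uncovered $b$. Lemma~\ref{lem:set} and independence give
\begin{equation}\label{eq:prod}
\Pr[\omega\text{ is stable in }\C_t-X]\le\Pr[\mathcal E]\prod_{b\in B}\frac{\ee^{\lambda_bs_b}}{F_{\lambda_b}(y_b)}.
\end{equation}

\emph{The run of the algorithm.} We claim that on $\mathcal E$ the output is $\omega$. Suppose that the run has agreed with $\omega$ before $a$ arrives. Let $b$ be a candidate that is not the partner of $a$ in $\omega$. As in Lemma~\ref{lem:stable}(c), it suffices to show that $a$ does not prefer the contract $(ab,k_{ab}-p_b,p_b)$ to its situation in $\omega$.

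If $b$ is uncovered, this follows from $p_b>y_b$. Otherwise $p_b=s_b$ and $b$ is covered by a later edge, so $b$ prefers this contract. The contract belongs to every realization of $\C_t-X$ that contains $\omega$, and $\omega$ is stable in one of them. Hence $a$ does not prefer it.

\emph{Bounding the product.} Every $a\in A$ prefers each contract that gives it $s_a+1$. So $y_b\ge k_{ab}-s_a-1$ for every edge $ab$ of $H$. Summing over an optimal matching yields $\sum_by_b\ge\opt(H)-\sum_as_a-m$. By \eqref{eq:F}, the logarithm of the product in \eqref{eq:prod} is therefore at most
\[
(\ell+\delta)\sum_bs_b-\rho\ell\Big(\opt(H)-\sum_as_a-m\Big)+\rho\alpha m
\ \le\ \ell\big(k(\omega)-\rho\,\opt(H)\big)+\rho\alpha m+2.
\]
Here we used $\delta\sum_bs_b\le\delta mW=1$, $\ell m\le1$ and $\rho\le1$.
\end{proof}

\begin{lemma}\label{lem:success}
Choose $t\in\{0,\dots,S\}$ and a set $X$ of at most two vertices uniformly at random, and run $\Price(p^t)$ on $G-X$. With probability $\Omega(\ee^{-\rho\alpha m}/m^6)$, the output weighs at least $\theta:=\rho\,\opt(G)-3W$.
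\end{lemma}

\begin{proof}
We may assume $\theta>0$. Apply Lemma~\ref{lem:transfer} with $t=S$ and $X=\emptyset$, and sum over all outcomes of weight less than $\theta$. The probability that one of them is stable in $\C_S$ is at most $\ee^{\rho\alpha m+2-3W/m}\le1/2$. Fix markets $\C_0,\dots,\C_S$ for which this does not happen.

We construct a sequence of outcomes, starting from the empty outcome, which is stable in $\C_0$. Suppose that we have reached a stable outcome of $\C_{t-1}$, and let $b$ be the vertex at which $\C_t$ differs from $\C_{t-1}$. If $b$ holds a contract with some $a$, delete it. The result is stable in $\C_t-\{a,b\}$, and Lemma~\ref{lem:insert} leads from it to a stable outcome of $\C_t-b$. If $b$ holds no contract, we already have such an outcome. A further application of Lemma~\ref{lem:insert} leads to a stable outcome of $\C_t$.

Every outcome in the sequence is stable in some $\C_t-X$ with $|X|\le2$. Each step raises the weight by at most $W$, and the last outcome weighs at least $\theta$. So the first outcome $\omega$ of weight at least $\theta$ satisfies, for its set $X$,
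\[
\theta\le k(\omega)\le\rho\,\opt(G)-2W\le\rho\,\opt(G-X).
\]
With probability at least $1/2$, there is thus a triple $(t,X,\omega)$ such that these inequalities hold and $\omega$ is stable in $\C_t-X$. A union bound and Lemma~\ref{lem:transfer} give
\[
\frac12\ \le\ \ee^{\rho\alpha m+2}\sum_{t,X}\Pr\big[\Price(p^t)\text{ obtains weight at least $\theta$ on }G-X\big].
\]
There are $\Order(m^6)$ pairs $(t,X)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
There are at most $m!\,(W+2)^{m^2}$ inputs with weights in $\{0,\dots,W\}$. Draw $\ee^{\rho\alpha m}m^{\Order(1)}$ independent pairs $(X,p^t)$ as in Lemma~\ref{lem:success}. By a union bound, with positive probability the list contains a successful pair for each of these inputs. Fix such a list. The oracle can name a successful pair with $R(\rho)m+\Order(\log m)$ bits.

Now let the weights $w_e$ be arbitrary, and let $h=\lceil7/(1-\rho)\rceil$. The oracle names the $h$ heaviest edges of $M^*$, or all of them if there are fewer. This costs $\Order(\log m)$ bits. The algorithm accepts these edges and ignores all other edges that meet them. Let $w_0$ be their total weight and $\tau$ their smallest weight. If $w_0\ge\rho\,\OPT$, we are done.

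Otherwise $w_0\ge h\tau$ and $(1-\rho)\OPT<\OPT-w_0\le m\tau$, so $0<\tau\le w_{\max}\le m\tau/(1-\rho)$. We can therefore apply Lemma~\ref{lem:scale} with $\sigma=\tau/W$, at a cost of $\Order(\log m)$ bits.

Let $G'$ consist of the edges that avoid the named edges and have $k_e\le W$. It contains the rest of $M^*$, so $\Delta\,\opt(G')\ge\OPT-w_0-m\Delta$. The algorithm serves $G'$ with a successful pair from the list. Since $(m+3W)\Delta\le2(m+3W)\tau/W\le7\tau$, it obtains a total weight of at least
\[
w_0+\Delta\big(\rho\,\opt(G')-3W\big)\ \ge\ \rho\,\OPT+(1-\rho)h\tau-7\tau\ \ge\ \rho\,\OPT.\qedhere
\]
\end{proof}

\subsection{Matching Advice Lower Bound}

The hard inputs are triangular graphs in which the weights increase over time.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exact}]
Let $Q$ be the measure on $[\alpha,\infty)$ with $Q([z,\infty))=1/(\ee^z-1)$. Put $f(z)=\ee^{\rho(z-\alpha)}$ and $c=1+1/(\ee^\alpha-1)$. Integration by parts and \eqref{eq:alpha} give
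\[
\int f\,dQ=\frac1{\ee^\alpha-1}+\int_\alpha^\infty\frac{f'(z)}{\ee^z-1}\,dz=c.
\]

Let $T=\lceil\sqrt m\rceil$ and $\eta=\ln m/((1-\rho)\sqrt m)$. The items of the selling game are the $m$ offline vertices. They all have the offers $g(t)=\alpha+(t-1)\eta$, and we use $q(t)=Q([g(t),g(t)+\eta))$ for $t\in[T]$. Condition \eqref{eq:game} holds, because its left side equals
\[
\sum_uq(u)+(\ee^{g(t)}-1)\sum_{u\ge t}q(u)\ \le\ \frac1{\ee^\alpha-1}+1=c.
\]
The measure $f\,dQ$ has density $\Order(\ee^{-(1-\rho)z})$, and $\ee^{-(1-\rho)T\eta}\le1/m$. Consequently
\[
c':=\sum_{t=1}^Tq(t)f(g(t))\ \ge\ \ee^{-\rho\eta}\big(c-\Order(1/m)\big)\ =\ c-\Order\Big(\frac{\log m}{\sqrt m}\Big).
\]

The sum of $\prod_bq(d_b)f(g(d_b))$ over all $d\in[T]^B$ is $(c')^m$. Classify the vectors $d$ by the numbers $m_t=|\{b:d_b=t\}|$. There are at most $(m+1)^T$ classes, so some class $D$ contributes at least $(c')^m/(m+1)^T$. Fix this class and its numbers $m_1,\dots,m_T$.

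For $t=1,\dots,T$, present $m_t$ online vertices, each joined by an edge of weight $g(t)$ to every $b$ with $d_b\ge t$, and then test all items. There are $m$ online vertices in total, and the player earns exactly the weight of the algorithm's matching.

For $d\in D$, the vertices presented at stage $t$ can be matched to the vertices with deadline $t$. A $\rho$-competitive algorithm thus earns at least $\Gamma(d)=\rho\sum_bg(d_b)$. Since $\ee^{\Gamma(d)}=\ee^{\rho\alpha m}\prod_bf(g(d_b))$, Lemma~\ref{lem:game} yields
\[
2^L\ \ge\ \ee^{\rho\alpha m}\,(c'/c)^m\,(m+1)^{-T}.
\]
Hence $L\ge R(\rho)m-\Order(\sqrt m\log m)$.
\end{proof}

\section{Category Algorithms}\label{sec:cat}

A \textsc{Category} algorithm \cite{dkr} is told a category for every offline vertex. It matches each arriving vertex to a free neighbour of lowest category, breaking ties by name. D\"urr et al.\ obtain ratio $3/5$ with two categories. Borodin, Pankratov and Salehi-Abari \cite{bps} showed that iterating their rule gives ratios that tend to $(\sqrt5-1)/2$. Choosing the categories from a stable outcome gives ratio $2/3$ with two categories, and the same guarantee extends to edge arrivals.

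\begin{corollary}\label{cor:cat}
Let $K\ge1$ be an integer, and consider unweighted bipartite graphs with known sides. Ratio $K/(K+1)$ is achieved under one-sided arrivals by a \textsc{Category} algorithm with $K$ categories and $\lceil m\log K\rceil$ bits of advice. Under edge arrivals it is achieved with $\lceil n\log K\rceil$ bits. In both cases the advice can be computed in time polynomial in $n$ and $K$.
\end{corollary}

\begin{proof}
Give every edge the weight $k_e=K-1$, and take a stable outcome of the market of all contracts. Lemma~\ref{lem:stable}(a) gives $(K+1)|M|\ge K|M^*|$. All shares lie in $\{0,\dots,K-1\}$, so the oracle can write those that are needed as one number in base $K$. Parts (b) and (c) of the lemma recover $M$. With these weights, $\Price$ is the \textsc{Category} algorithm whose categories are the shares.
\end{proof}

\end{document}
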